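\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}

\title{The Oseledets decomposition without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semi-invertible multiplicative ergodic theorem is proved on arbitrary Banach spaces with no integrability assumption. Provided that the singular values of the iterates are measurable, an Oseledets decomposition exists, with convergence along times of density one, if and only if the norms of the iterates are exponentially bounded along times of positive lower density. Convergence holds along all times if and only if the forward and backward growth rates of the norm are less than $+\infty$. Examples show that lower density cannot be replaced by upper density, and that on a non-separable space strong measurability of the generator is not enough.
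\end{abstract}

\section{Introduction}

The multiplicative ergodic theorem describes how vectors grow under a stationary product of linear maps. Throughout, $\sigma$ is an invertible ergodic measure preserving transformation of a complete probability space $(\Omega,\PP)$. A \emph{cocycle} $\cL$ consists of Banach spaces $X_\omega$ over $\mathbb K=\mathbb R$ or $\mathbb C$ and bounded operators $\cL_\omega:X_\omega\to X_{\sigma\omega}$. Its iterates are $\cL^{(n)}_\omega=\cL_{\sigma^{n-1}\omega}\circ\cdots\circ\cL_\omega$. When $\omega$ is understood, $\cL_{a\to b}=\cL^{(b-a)}_{\sigma^a\omega}$ denotes the evolution from time $a$ to time $b\geq a$. The cocycle is \emph{forward-integrable} if $\log^+\|\cL\|\in L^1(\Omega)$. The subject begins with the following result.

\begin{thm}[Oseledets \cite{Ose}]
Let $\cL:\Omega\to GL_d(\mathbb R)$ be measurable, with $\log^+\|\cL^{\pm1}\|$ integrable. Then $\mathbb R^d$ is a direct sum of measurable equivariant subspaces $E_i(\omega)$ whose nonzero vectors grow at a constant exponential rate $\lambda_i$ in forward time and $-\lambda_i$ in backward time.
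\end{thm}

Ruelle \cite{Rue}, Ma\~n\'e \cite{Man} and Thieullen \cite{Thi} carried this to infinite dimensions, and Lian and Lu \cite{LL} treated injective cocycles on separable Banach spaces. Froyland, Lloyd and Quas \cite{FLQ} found that the decomposition survives when only $\sigma$ is invertible. This semi-invertible theorem was extended to separable Banach spaces by Gonz\'alez-Tokman and Quas \cite{GTQ14}, and to compact cocycles on fields of separable spaces by Ghani Varzaneh and Riedel \cite{GVR}. Lee \cite{Lee} gave a direct geometric construction in the separable case. Most recently, Zaidan \cite{Zai} proved effective theorems for sequences of operators and deduced a semi-invertible theorem on a class of non-separable spaces that includes $BV[0,1]$.

All of these ergodic theorems assume forward-integrability. That condition is not necessary, and a measurable change of norm can destroy it. The aim of this paper is to determine exactly when the conclusion holds.

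Write $\mathbb B_X$ and $\mathbb S_X$ for the closed unit ball and the unit sphere of $X$, and $\cG_kX$ for the set of $k$-dimensional subspaces. As in \cite{Lee}, the role of singular values is played by the Bernstein numbers
$$
\rho_k(T)=\sup_{W\in\cG_kX}g(T,W),\qquad g(T,W)=\inf_{x\in\mathbb S_W}\|Tx\|,
$$
with $\rho_k(T)=0$ if $\dim X<k$. Say that $\cL$ has \emph{measurable growth} if $\omega\mapsto\rho_k(\cL^{(n)}_\omega)$ is measurable for all $k,n\geq1$. This places no condition on the spaces $X_\omega$.

\begin{defn}\label{def}
Let an infinite set $\cN_\omega\subseteq\mathbb N$ be given for almost every $\omega$. The cocycle \emph{decomposes along $\cN_\omega$} if the following hold on an invariant set of full measure. Limits are taken as $n\to\infty$ in $\cN_\omega$, both forward, with $(a,b)=(0,n)$, and backward, with $(a,b)=(-n,0)$.
\begin{itemize}
\item[(O1)] There are constants $\infty>\mu_1\geq\mu_2\geq\cdots\geq-\infty$ with $\frac1n\log\rho_k(\cL_{a\to b})\to\mu_k$. Let $\lambda_1>\lambda_2>\cdots$ be their distinct values, $L\leq\infty$ the number of these, and $m_i$ the multiplicity of $\lambda_i$, which is finite for $i<L$.
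\item[(O2)] There are closed subspaces with $V_1(\omega)=X_\omega$ and, for $1\leq i<L$,
$$
V_i(\omega)=E_i(\omega)\oplus V_{i+1}(\omega),\quad\dim E_i(\omega)=m_i,\quad\cL_\omega E_i(\omega)=E_i(\sigma\omega),\quad\cL_\omega V_{i+1}(\omega)\subseteq V_{i+1}(\sigma\omega).
$$
Whenever the space concerned is defined, each of
$$
\tfrac1n\log g(\cL_{a\to b},E_i(\sigma^a\omega)),\qquad\tfrac1n\log\|\cL_{a\to b}|_{E_i(\sigma^a\omega)}\|,\qquad\tfrac1n\log\|\cL_{a\to b}|_{V_i(\sigma^a\omega)}\|
$$
tends to $\lambda_i$.
\item[(O3)] For $1\leq l<L$, the projection $P_l$ onto $F_l=E_1\oplus\cdots\oplus E_l$ parallel to $V_{l+1}$ satisfies $\frac1n\log\|P_l(\sigma^{\pm n}\omega)\|\to0$.
\end{itemize}
\end{defn}

The decomposition is nontrivial exactly when $\nu=\lim_k\mu_k$ is less than $\mu_1$. The main result is the following.

\begin{thm}\label{main}
Let $\cL$ be a cocycle with measurable growth.
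\begin{itemize}
\item[(a)] $\cL$ decomposes along sets $\cN_\omega$ of density one if and only if, for some $c\in\mathbb R$,
\begin{equation}\label{F}
\{n:\|\cL^{(n)}_\omega\|\leq e^{cn}\}\ \text{ has positive lower density with positive probability.}\tag{F}
\end{equation}
The exponents and the spaces are then unique up to a null set.
\item[(b)] $\cL$ decomposes along $\mathbb N$ if and only if, almost surely,
$$
\limsup_{n\to\infty}\tfrac1n\log\|\cL^{(n)}_\omega\|<\infty\quad\text{and}\quad\limsup_{n\to\infty}\tfrac1n\log\|\cL^{(n)}_{\sigma^{-n}\omega}\|<\infty.
$$
\item[(c)] If the first condition in (b) holds, then so does \eqref{F}, and
$$
V_l(\omega)=\{x\in X_\omega:\limsup_{n\to\infty}\tfrac1n\log\|\cL^{(n)}_\omega x\|\leq\lambda_l\}.
$$
If in addition $\frac1n\log\rho_k(\cL^{(n)}_\omega)$ converges almost surely for every $k$, then the forward limits in (O2) hold along $\mathbb N$.
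\end{itemize}
\end{thm}

A map into the space $\mathcal B(X)$ of bounded operators is \emph{strongly measurable} if it is Borel measurable for the strong operator topology. The next theorem supplies measurable growth, and measurability of the decomposition, in the usual settings.

\begin{thm}\label{meas}
Let $\Omega$ be a Lebesgue space and $X_\omega=X$ a fixed Banach space. Assume one of the following.
\begin{itemize}
\item[(S)] Every iterate $\omega\mapsto\cL^{(n)}_\omega$ is strongly measurable. Here $X$ carries its norm Borel sets.
\item[(B)] $X$ carries a standard Borel structure for which the norm and the maps $(t,x,y)\mapsto tx+y$ and $(\omega,x)\mapsto\cL_\omega x$ are measurable.
\end{itemize}
Then $\cL$ has measurable growth. If \eqref{F} holds, each $E_i$ has a basis of measurable functions $\Omega\to X$, and $\omega\mapsto P_l(\omega)x$ is measurable for each $x\in X$. Under (S), $E_i:\Omega\to\cG_{m_i}X$ is measurable.
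\end{thm}

When $X$ is separable, strong measurability can be tested vector by vector and passes from $\cL$ to its iterates \cite[Appendix A]{GTQ14}. By Birkhoff's theorem, forward-integrability implies both conditions in (b). Theorems \ref{main} and \ref{meas} therefore contain the main theorem of \cite{Lee}. Condition (B) covers $BV[0,1]$, with the Borel structure inherited from $L^1$, for cocycles that extend to strongly measurable cocycles on $L^1$.

One might hope to get by with convergence in probability, or simply to delete the word ``separable'' from \cite{Lee}. Both statements are false.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] There is an i.i.d.\ cocycle in $GL_2(\mathbb R)$ which has no measurable equivariant splitting into two lines, although $\frac1n\log\rho_1(\cL^{(n)})\to0$ and $\frac1n\log\rho_2(\cL^{(n)})\to-1$ in probability, and $\{n:\|\cL^{(n)}_\omega\|\leq e^n\}$ almost surely has upper density one.
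\item[(ii)] Over a Lebesgue space there is a uniformly bounded, strongly measurable cocycle on a Hilbert space such that $\cL^{(2)}_\omega$ has rank one and $\frac1n\log\|\cL^{(n)}_\omega\|$ diverges for every $\omega$. There is another such cocycle which decomposes along $\mathbb N$ but whose space $E_1$ is not measurable.
\end{itemize}
\end{thm}

Thus every cocycle with measurable growth is of exactly one of three types:
\begin{itemize}
\item almost surely, for every $c$, one has $\|\cL^{(n)}_\omega\|>e^{cn}$ on a set of upper density one, and there need be no measurable splitting;
\item the decomposition exists, but a set of times of density zero must be discarded;
\item the classical conclusion holds in full.
\end{itemize}

The key step is Lemma \ref{returns}, which turns \eqref{F} into an exponential bound between \emph{all} visits to some set of positive measure. The cocycle induced on that set is integrable. Its decomposition is constructed orbit by orbit and then transported to the remaining times.

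Several ingredients are borrowed. Inducing a cocycle is a standard device; see \cite{Woj}. In dimension one, Theorem \ref{main}(b) belongs to the theory of non-integrable ergodic sums of Kesten, Tanny, Wo\'s and Derriennic; see \cite{Wos,Der}. Lipatov \cite{Lip}, continuing work with Stepin, obtained limits in density for flows that are integrable at each fixed time, by a comparison with integer times like the one in Section \ref{secmain}. Volumes are used as in \cite{Blu,GTQ15}, the fast space comes from the midpoint construction of \cite{Lee}, and the slow space comes from a series as in \cite{Man,LL}. Proposition \ref{seq} is of the same kind as the sequential theorems of \cite{QTZ,Zai}, and for integrable cocycles the passage to non-separable spaces is in substance due to \cite{Zai}. The contributions here are the removal of integrability, the exact criteria that replace it, and the counterexamples.

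\section{The Grassmannian and volumes}

Give $\cG_kX$ the Hausdorff distance $d$ between unit spheres, in which it is complete \cite[IV.2.1]{Kat}. For a unit vector $y$ one has $d(y,\mathbb S_W)\leq2d(y,W)$. By Auerbach's lemma and Hahn--Banach, each $W\in\cG_kX$ is the range of a projection $\pi$ with $\|\pi\|\leq k$, and then
\begin{equation}\label{proj}
\|(1-\pi)y\|\leq(k+1)d(y,W).
\end{equation}
The numbers $\rho_k$ decrease with $k$, and $\rho_1$ is the norm. Directly from the definition,
\begin{equation}\label{ideal}
\rho_k(STR)\leq\|S\|\rho_k(T)\|R\|,\qquad\rho_{k+1}(T)\leq\|T|_V\|\ \text{ if $V$ has codimension }k.
\end{equation}

\begin{defn}
Put $\vol(x_1,\dots,x_k)=\sup\{|\det(\phi_i(x_j))|:\phi_1,\dots,\phi_k\in\mathbb B_{X^*}\}$. For $T:X\to Y$ and $W\in\cG_kX$ with basis $x_1,\dots,x_k$, put
$$
J(T,W)=\frac{\vol(Tx_1,\dots,Tx_k)}{\vol(x_1,\dots,x_k)},\qquad D_k(T)=\sup_{W\in\cG_kX}J(T,W).
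$$
By convention $D_0=1$, and $D_k=0$ if $\dim X<k$.
\end{defn}

The volume is symmetric, is a seminorm in each argument, and is at most $k!\prod\|x_j\|$. The ratio $J(T,W)$ does not depend on the basis, and it is positive exactly when $T$ is injective on $W$. In that case $J(ST,W)=J(S,TW)J(T,W)$. Hence $D_k(ST)\leq D_k(S)D_k(T)$. If $W=\spn\{x_1,\dots,x_k\}$, then
\begin{equation}\label{base}
d(x,W)\vol(x_1,\dots,x_k)\leq\vol(x_1,\dots,x_k,x)\leq(k+1)d(x,W)\vol(x_1,\dots,x_k).
\end{equation}
For the first inequality, take $\phi_{k+1}$ vanishing on $W$ with $\phi_{k+1}(x)=d(x,W)$. For the second, subtract from $x$ a nearest point of $W$ and expand along the last column.

Any unit vector of a finite dimensional space extends to a basis of unit vectors, each at distance one from the span of its predecessors. Call such a basis \emph{adapted}. By \eqref{base} its volume is at least one.

\begin{lem}\label{vol}
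Let $T:X\to Y$ be bounded and $W,W'\in\cG_kX$. Write $D_j=D_j(T)$.
\begin{itemize}
\item[(i)] $J(T,W)\leq k!\,g(T,W)D_{k-1}$.
\item[(ii)] $J(T,W)\,d(Tx,TW)\leq(k+1)D_{k+1}\|x\|$ for all $x\in X$.
\item[(iii)] If $T$ is injective on $W$ and $W'$, then $d(TW,TW')\leq\dfrac{2(k+1)!\,D_{k-1}D_{k+1}}{J(T,W)J(T,W')}$.
\item[(iv)] $J(T,W')\leq k!\,J(T,W)+k\,k!\,d(W,W')D_k$.
\item[(v)] With $R_k=\rho_1\cdots\rho_k$, one has $C_k^{-1}R_k(T)\leq D_k\leq C_kR_k(T)$, where $C_k\geq1$ depends only on $k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take an adapted basis of $W$ with $\|Tx_1\|=g(T,W)$. By \eqref{base},
$$
J(T,W)\leq\vol(Tx_1,\dots,Tx_k)\leq k\|Tx_1\|\vol(Tx_2,\dots,Tx_k)\leq k!\,g(T,W)D_{k-1}.
$$

(ii) For a basis $x_1,\dots,x_k$ of $W$, apply \eqref{base} to both sides of
$$
\vol(Tx_1,\dots,Tx_k,Tx)\leq D_{k+1}\vol(x_1,\dots,x_k,x).
$$

(iii) If $x\in W'$ and $\|Tx\|=1$, then $\|x\|\leq k!D_{k-1}/J(T,W')$ by (i). Now (ii) bounds $d(Tx,TW)$ by half the stated quantity. The same holds with $W$ and $W'$ exchanged.

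(iv) Take an adapted basis $(x_j')$ of $W'$ and unit vectors $x_j\in W$ with $\|x_j-x'_j\|\leq d(W,W')$. In $\vol(Tx'_1,\dots,Tx'_k)$, which is at least $J(T,W')$, replace the $x'_j$ by the $x_j$ one at a time. Each replacement changes the volume by at most $k!\,d(W,W')D_k$, and the final volume is at most $k!\,J(T,W)$.

(v) It suffices to prove $k^{-2}\rho_k(T)D_{k-1}\leq D_k\leq k!\rho_k(T)D_{k-1}$. The upper bound follows from (i). For the lower bound, let $T$ be injective on $U\in\cG_{k-1}X$ and on $W\in\cG_kX$. Let $\pi$ project onto $TU$ with norm at most $k-1$. Some unit vector $x\in W$ has $\pi Tx=0$, so $d(Tx,TU)\geq g(T,W)/k$ by \eqref{proj}. Then \eqref{base} gives $J(T,U\oplus\spn\{x\})\geq k^{-2}g(T,W)J(T,U)$. Take suprema over $U$ and $W$.
\end{proof}

The numbers $\rho_k$ are not submultiplicative for $k\geq2$, but (v) shows that $C_k^3R_k$ is. This is the quantity to which the ergodic theorem will be applied.

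\section{Subadditive processes without integrability}

A \emph{subadditive family} is a sequence of measurable functions $f_n:\Omega\to[-\infty,\infty)$ with $f_0=0$ and $f_{m+n}\leq f_m\circ\sigma^n+f_n$. Put $f_{a\to b}=f_{b-a}\circ\sigma^a$.

\begin{lem}\label{returns}
Let $(f_n)$ be a subadditive family. Suppose that for some real $c$ the set $\{n:f_n(\omega)\leq cn\}$ has positive lower density with positive probability. Then there are a set $G$ of positive measure and $c'\geq0$ such that
\begin{equation}\label{ret}
f_n(\omega)\leq c'n\quad\text{whenever }\omega\in G\text{ and }\sigma^n\omega\in G.
\end{equation}
\end{lem}

\begin{proof}
Let $\theta(\omega)$ be the supremum over $c\in\mathbb N$ of the lower density of $\{n:f_n(\omega)\leq cn\}$. The inequality $f_{n+1}\leq f_1+f_n\circ\sigma$ gives $\theta\geq\theta\circ\sigma$. By ergodicity $\theta$ is almost surely a constant, which is positive by hypothesis. The sets
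$$
H_c=\big\{\omega:\#\{1\leq n\leq\ell:f_n(\omega)\leq cn\}>\tfrac12\theta\ell\text{ for all }\ell\geq c\big\},\qquad c\in\mathbb N,
$$
increase to a set of full measure. Fix $c$ so that $H=H_c$ has measure greater than $1-\frac12\theta$.

By Birkhoff's theorem for $\sigma^{-1}$, there are $\ell_0\geq c$, $K\geq0$ and a set $G\subseteq H$ of positive measure such that every $\omega\in G$ satisfies
$$
\#\{0\leq j<\ell:\sigma^{-j}\omega\notin H\}<\tfrac12\theta\ell\ \text{ for }\ell\geq\ell_0,\qquad f_j(\sigma^{-j}\omega)\leq K\ \text{ for }0\leq j<\ell_0.
$$
We claim that $f_{a\to b}(\omega)\leq c(b-a)+K$ whenever $a\leq b$, $\sigma^a\omega\in H$ and $\sigma^b\omega\in G$. Use induction on $\ell=b-a$. The claim is clear for $\ell<\ell_0$. Otherwise, more than $\frac12\theta\ell$ of the times $t\in(a,b]$ satisfy $f_{a\to t}\leq c(t-a)$, and fewer than $\frac12\theta\ell$ of them have $\sigma^t\omega\notin H$. So some $t\in(a,b]$ has both $f_{a\to t}\leq c(t-a)$ and $\sigma^t\omega\in H$. The inductive hypothesis applies to $f_{t\to b}$, and subadditivity proves the claim. Take $c'=c+K$.
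\end{proof}

The following notation is used from now on. For fixed $\omega$, in an estimate involving times $a,b\in[-N,N]$, the symbol $o(N)$ denotes an error of modulus at most $\eta_N$, where $\eta_N$ is independent of $a,b$ and $\eta_N/N\to0$. Equivalently, for each $\epsilon>0$ the error is at most $\epsilon(|a|+|b|)+K_\epsilon$. Such estimates are unaffected by shifting the origin of time. When $C=-\infty$, a statement $u=C(b-a)+o(N)$ or $u\leq C(b-a)+o(N)$ means that the upper bound holds with every real number in place of $C$.

A \emph{visit} to a set $H$ of positive measure is a time $t$ with $\sigma^t\omega\in H$. Write $a_-\leq a\leq a_+$ for the visits nearest to $a$ on either side. By Birkhoff's theorem the $j$-th visit, $j\in\mathbb Z$, occurs almost surely at time $j/\PP(H)+o(|j|)$. In particular $a_+-a_-=o(N)$.

Kingman's theorem \cite[\S1.5]{Kre} states that if $f_1^+\in L^1$, then $f_n/n$ tends almost surely to $C=\lim_n\frac1n\int f_n\in[-\infty,\infty)$. Versions for moving intervals appear in \cite{Lee,Zai}. The one needed here has a short proof.

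\begin{lem}\label{king}
If $f_1^+\in L^1$, then almost surely $f_{a\to b}=C(b-a)+o(N)$ for $-N\leq a\leq b\leq N$.
\end{lem}

\begin{proof}
By Birkhoff's theorem in both directions, $\sum_{j=a}^{b-1}f_1^+\circ\sigma^j=(b-a)\int f_1^++o(N)$. Hence $f\leq o(N)$ on intervals of length $o(N)$.

Let $\beta>C$ be rational. There are $K$ and a set $H$ of positive measure on which $f_n\leq\beta n+K$ for all $n$. Consider visits to $H$. If $a_+\leq b$, then
$$
f_{a\to b}\leq f_{a\to a_+}+\beta(b-a_+)+K\leq\beta(b-a)+o(N).
$$
If $a_+>b$, then $b-a=o(N)$ and the same bound holds.

Now let $C>-\infty$ and let $\beta<C$ be rational. Every $f_n$ is almost surely finite, since $f_n=-\infty$ forces $f_m=-\infty$ for all $m\geq n$. So there are $K$ and a set $H$ of positive measure on which $f_n\geq\beta n-K$ for all $n$. With visits to this set,
$$
f_{a\to b}\geq f_{a_-\to b}-f_{a_-\to a}\geq\beta(b-a)-o(N).
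$$
Let $\beta\to C$ from each side.
\end{proof}

\begin{cor}\label{induced}
If a subadditive family satisfies \eqref{ret}, there is $C\in[-\infty,\infty)$ such that almost surely $f_{a\to b}=C(b-a)+o(N)$ for all visits $a\leq b$ to $G$ in $[-N,N]$.
\end{cor}

\begin{proof}
For $\omega\in G$ let $t_j$ be the $j$-th visit, with $t_0=0$. The first return map of $G$ is invertible and ergodic, and $\hat f_j=f_{t_j}$ is a subadditive family over it. Also $\hat f_1^+\leq c't_1$, which is integrable by Kac's formula. Lemma \ref{king} gives $f_{t_i\to t_j}=\hat C(j-i)+o(N)$. Since $j=\PP(G)t_j+o(N)$, the result holds on $G$ with $C=\PP(G)\hat C$. Almost every orbit meets $G$, so it holds almost everywhere.
\end{proof}

\section{Decomposing a sequence of operators}

No measure appears in this section. Let $T_a:X_a\to X_{a+1}$, $a\in\mathbb Z$, be bounded operators between Banach spaces, and put $T_{a\to b}=T_{b-1}\cdots T_a$.

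\begin{prop}\label{seq}
Let $k\geq1$, and let $\Lambda$ and $\alpha>\beta$ be real numbers such that, for $-N\leq a\leq b\leq N$,
\begin{align*}
\log\|T_a\|&\leq o(N),&\log D_{k-1}(T_{a\to b})&\leq(\Lambda-\alpha)(b-a)+o(N),\\
\log D_k(T_{a\to b})&=\Lambda(b-a)+o(N),&\log D_{k+1}(T_{a\to b})&\leq(\Lambda+\beta)(b-a)+o(N).
\end{align*}
Then there are projections $P_a$ on $X_a$, with $k$-dimensional ranges $F_a$ and kernels $V_a$, such that $T_aF_a=F_{a+1}$, $T_aV_a\subseteq V_{a+1}$, and
$$
\log\|P_a\|\leq o(N),\quad\log g(T_{a\to b},F_a)\geq\alpha(b-a)-o(N),\quad\log\|T_{a\to b}|_{V_a}\|\leq\beta(b-a)+o(N).
$$
The construction of $P_a$ does not involve $\beta$.
\end{prop}

\begin{proof}
Put $\Delta=\alpha-\beta$.

\emph{The fast spaces.} Choose $W_N\in\cG_kX_{-N}$ with $J(T_{-N\to N},W_N)\geq\frac12D_k(T_{-N\to N})$. For $|a|\leq N$ put $F^N_a=T_{-N\to a}W_N$, which has dimension $k$. Since $J$ is multiplicative,
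$$
\tfrac12D_k(T_{-N\to N})\leq D_k(T_{-N\to a})\,J(T_{a\to b},F_a^N)\,D_k(T_{b\to N}).
$$
Therefore
\begin{equation}\label{JN}
\log J(T_{a\to b},F^N_a)\geq\Lambda(b-a)-o(N),\qquad-N\leq a\leq b\leq N.
\end{equation}
Apply Lemma \ref{vol}(iii) to $T_{-N\to a}$ and the spaces $F^N_{-N}$ and $F^{N+1}_{-N}$. By \eqref{JN},
$$
\log d(F_a^N,F_a^{N+1})\leq-\Delta(a+N)+o(N).
$$
So $F_a^N$ converges to some $F_a\in\cG_kX_a$. For large $N$ and $|a|\leq N/2$ the last bound is at most $-\Delta N/3$, and summing gives $d(F_a^N,F_a)\leq e^{-\Delta N/4}$ for large $N$. For $a\leq b$ in $[-N/2,N/2]$, Lemma \ref{vol}(iv) and \eqref{JN} now give
$$
k!\,J(T_{a\to b},F_a)\geq\big(e^{-o(N)}-k\,k!\,e^{-\Delta N/4}\big)D_k(T_{a\to b}).
$$
Replacing $N$ by $2N$, we obtain
\begin{equation}\label{J}
\log J(T_{a\to b},F_a)\geq\Lambda(b-a)-o(N).
\end{equation}
In particular $T_a$ is injective on $F_a$. Passing to the limit in $T_aF^N_a=F^N_{a+1}$ gives $T_aF_a\subseteq F_{a+1}$, and equality follows by dimension. Finally, \eqref{J} and parts (i) and (ii) of Lemma \ref{vol} give
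\begin{equation}\label{two}
g(T_{a\to b},F_a)\geq e^{\alpha(b-a)-o(N)},\qquad d(T_{a\to b}x,F_b)\leq e^{\beta(b-a)+o(N)}\|x\|\quad(x\in X_a).
\end{equation}

\emph{The projections.} Choose projections $\pi_b$ onto $F_b$ with $\|\pi_b\|\leq k$. For $b\geq a$, the operator
$$
Q_{a,b}=(T_{a\to b}|_{F_a})^{-1}\pi_bT_{a\to b}
$$
is a projection of $X_a$ onto $F_a$. Because $\pi_{b+1}T_b\pi_b=T_b\pi_b$,
$$
Q_{a,b+1}-Q_{a,b}=(T_{a\to b+1}|_{F_a})^{-1}\pi_{b+1}T_b(1-\pi_b)T_{a\to b}.
$$
By \eqref{proj} and \eqref{two}, for each $\epsilon\in(0,\Delta)$ the norm of this difference is at most
$$
K_\epsilon e^{-\Delta(b-a)+\epsilon(|a|+|b|)}\leq K_\epsilon e^{2\epsilon|a|}e^{-(\Delta-\epsilon)(b-a)}.
$$
So $Q_{a,b}$ converges in norm, as $b\to\infty$, to a projection $P_a$ onto $F_a$ with $\|P_a\|\leq k+K'_\epsilon e^{2\epsilon|a|}$. This is the required bound on $P_a$. From $T_aQ_{a,b}=Q_{a+1,b}T_a$ we get $T_aP_a=P_{a+1}T_a$, so $T_aV_a\subseteq V_{a+1}$. For $x\in V_a$,
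$$
\|T_{a\to b}x\|=\|(1-P_b)T_{a\to b}x\|\leq\|1-P_b\|\,d(T_{a\to b}x,F_b),
$$
and \eqref{two} completes the proof.
\end{proof}

The next lemma describes such a splitting without reference to the choices made.

\begin{lem}\label{ident}
Let $X_a=F_a\oplus V_a$ be splittings with bounded projections $P_a$ onto $F_a$, and with $T_aF_a=F_{a+1}$ and $T_aV_a\subseteq V_{a+1}$. Let $\cN^\pm\subseteq\mathbb N$ be infinite and $\gamma\in\mathbb R$. Suppose that
$$
\liminf\tfrac1n\log g(T_{a\to b},F_a)>\gamma>\limsup\tfrac1n\log\|T_{a\to b}|_{V_a}\|
$$
for $(a,b)=(0,n)$ along $\cN^+$ and for $(a,b)=(-n,0)$ along $\cN^-$. Suppose also that $\log^+\|P_{-n}\|=o(n)$ along $\cN^-$. Put $A_n=T_{-n\to0}(e^{-\gamma n}\mathbb B_{X_{-n}})$. Then $\sup_{y\in A_n}d(y,F_0)\to0$ along $\cN^-$, and
\begin{align*}
F_0&=\{x:x\in A_n\text{ for all large }n\in\cN^-\},\\
V_0&=\{x:\|T_{0\to n}x\|\leq e^{\gamma n}\text{ for all large }n\in\cN^+\}.
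\end{align*}
\end{lem}

\begin{proof}
For $\|w\|\leq e^{-\gamma n}$ one has $d(T_{-n\to0}w,F_0)\leq\|T_{-n\to0}|_{V_{-n}}\|\,\|1-P_{-n}\|e^{-\gamma n}\to0$. Conversely, $x\in F_0$ has a preimage in $F_{-n}$ of norm at most $\|x\|/g(T_{-n\to0},F_{-n})$, so it lies in $A_n$ for large $n\in\cN^-$. Vectors in $V_0$ satisfy the stated bound. If $P_0x\neq0$, then the growth of $P_0x$ dominates that of $x-P_0x$, and the bound fails.
\end{proof}

\section{Proof of main result}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions in (a) and (b) are necessary, by (O1) with $k=1$. Assume \eqref{F}. Lemma \ref{returns}, applied to $\log\|\cL^{(n)}\|$, gives a set $G$ of positive measure and $c\geq0$ with
\begin{equation}\label{G}
\|\cL^{(n)}_\omega\|\leq e^{cn}\quad\text{whenever }\omega,\sigma^n\omega\in G.
\end{equation}
The construction below works for any such $G$. Visits and the times $a_\pm$ now refer to $G$.

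\emph{Step 1: the exponents.} By Lemma \ref{vol}(v), the functions $\log(C_k^3R_k(\cL^{(n)}))$, $n\geq1$, form a subadditive family. It satisfies \eqref{ret} because $R_k(T)\leq\|T\|^k$. Corollary \ref{induced} gives constants $\Lambda_k\in[-\infty,\infty)$ such that, on an invariant set of full measure and for visits $a\leq b$,
\begin{equation}\label{Dk}
\log R_k(\cL_{a\to b})=\Lambda_k(b-a)+o(N),
\end{equation}
and likewise for $D_k$. Fix $\omega$ in this set and put $\Lambda_0=0$. If $\Lambda_k=-\infty$, then so are all later $\Lambda_j$. Put $\mu_k=\Lambda_k-\Lambda_{k-1}$ when $\Lambda_k$ is finite, and $\mu_k=-\infty$ otherwise. For visits $a\leq b$,
\begin{equation}\label{rho}
\log\rho_k(\cL_{a\to b})=\mu_k(b-a)+o(N).
\end{equation}
Indeed, this follows from $\rho_k=R_k/R_{k-1}$ when $\Lambda_{k-1}$ is finite, and from $\rho_k\leq\rho_{k-1}$ otherwise. In particular the $\mu_k$ decrease.

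\emph{Step 2: a splitting at visits.} Fix $1\leq l<L$ and put $k=m_1+\cdots+m_l$, so that $\mu_k=\lambda_l>\lambda_{l+1}=\mu_{k+1}$. Enumerate the visits as $t_j=j/p+o(|j|)$, where $p=\PP(G)$. By \eqref{G} and \eqref{Dk}, the operators $T_j=\cL_{t_j\to t_{j+1}}$ satisfy the hypotheses of Proposition \ref{seq} with $\Lambda=\Lambda_k/p$, $\alpha=\lambda_l/p$ and any real $\beta\in[\lambda_{l+1}/p,\alpha)$. Returning to the original time scale, we obtain equivariant splittings $F_a\oplus V_a$ at visits, with $\log\|P_a\|\leq o(N)$ and
\begin{equation}\label{visit}
\log g(\cL_{a\to b},F_a)\geq\lambda_l(b-a)-o(N),\qquad\log\|\cL_{a\to b}|_{V_a}\|\leq\lambda_{l+1}(b-a)+o(N).
\end{equation}

\emph{Step 3: the remaining times.} For any $a\in\mathbb Z$ define
$$
F_a=\cL_{a_-\to a}F_{a_-},\qquad V_a=\cL_{a\to a_+}^{-1}V_{a_+},\qquad P_a=\cL_{a_-\to a}\big(\cL_{a_-\to a_+}|_{F_{a_-}}\big)^{-1}P_{a_+}\cL_{a\to a_+}.
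$$
Since $\cL_{a_-\to a_+}$ maps $F_{a_-}$ bijectively onto $F_{a_+}$, the operator $P_a$ is a projection with $k$-dimensional range $F_a$ and kernel $V_a$. The definitions give $\cL_{a\to a+1}F_a=F_{a+1}$ and $\cL_{a\to a+1}V_a\subseteq V_{a+1}$. Put
$$
\psi_a=\log^+\|\cL_{a_-\to a}\|+\log^+\|\cL_{a\to a_+}\|.
$$
Then $\psi_a=\psi(\sigma^a\omega)$ for a finite measurable function $\psi$ which vanishes on $G$. As $a_+-a_-=o(N)$, the formula for $P_a$ and \eqref{visit} give
\begin{equation}\label{Pa}
0\leq\log\|P_a\|\leq\psi_a+o(N).
\end{equation}
Suppose that $[a,b]$ contains a visit, so that $a_+\leq b_-$. Consider the factorisations
$$
\cL_{a\to b}=\cL_{b_-\to b}\,\cL_{a_+\to b_-}\,\cL_{a\to a_+},\qquad\cL_{a_-\to b_+}=\cL_{b\to b_+}\,\cL_{a\to b}\,\cL_{a_-\to a}.
$$
With \eqref{ideal}, the first shows that $\rho_j(\cL_{a\to b})$ and $\|\cL_{a\to b}|_{V_a}\|$ are at most $e^{\psi_a+\psi_b}$ times their values on $[a_+,b_-]$. The second shows that $\rho_j(\cL_{a\to b})$ and $g(\cL_{a\to b},F_a)$ are at least $e^{-\psi_a-\psi_b}$ times their values on $[a_-,b_+]$. Hence
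\begin{equation}\label{all}
\text{\eqref{rho} and \eqref{visit} hold on $[a,b]$ with an additional error of at most $\psi_a+\psi_b$.}
\end{equation}

\emph{Step 4: the decomposition.} Lemma \ref{ident} applies with $\cN^\pm=\{n:\sigma^{\pm n}\omega\in G\}$ and any $\gamma\in(\lambda_{l+1},\lambda_l)$, and it applies in the same way with any other origin of time. Its formulas show that $F_a$ and $V_a$ depend only on the point $\sigma^a\omega$ and on $l$. Call them $F_l(\sigma^a\omega)$ and $V_{l+1}(\sigma^a\omega)$, and put $F_0(\omega)=\{0\}$ and $V_1(\omega)=X_\omega$. The formulas are monotone in $\gamma$, so $F_{l-1}\subseteq F_l$ and $V_{l+1}\subseteq V_l$. Therefore $E_l=F_l\cap V_l$ satisfies
$$
F_l=F_{l-1}\oplus E_l,\qquad V_l=E_l\oplus V_{l+1},\qquad\dim E_l=m_l.
$$
The operator $\cL_\omega$ maps $E_l(\omega)$ injectively into $E_l(\sigma\omega)$, and hence onto it.

Let $\cN_\omega$ be any infinite set along which $\psi(\sigma^{\pm n}\omega)=o(n)$. Then \eqref{all} gives (O1), and \eqref{Pa} gives (O3). For $T=\cL_{a\to b}$ we have
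\begin{equation}\label{chain}
g(T,F_l)\leq g(T,E_l)\leq\|T|_{E_l}\|\leq\|T|_{V_l}\|,\qquad\rho_{m_1+\cdots+m_{l-1}+1}(T)\leq\|T|_{V_l}\|.
\end{equation}
Together with \eqref{all}, these give (O2). So $\cL$ decomposes along $\cN_\omega$.

\emph{Part (a).} Take
\begin{equation}\label{N}
\cN_\omega=\{n:\psi(\sigma^n\omega)+\psi(\sigma^{-n}\omega)\leq\sqrt n\}.
\end{equation}
By Birkhoff's theorem, the complement almost surely has upper density at most $2\PP(\psi>K)$ for every $K\in\mathbb N$. So $\cN_\omega$ has density one.

For uniqueness, take two decompositions along sets of density one and work along the intersection of these sets. The exponents agree by (O1). In either decomposition, (O3) shows that each component of $\cL_{a\to b}x$ has norm at most $e^{o(n)}\|\cL_{a\to b}x\|$. So the lower bounds on $E_1,\dots,E_l$ in (O2) give $g(\cL_{a\to b},F_l)\geq e^{n\lambda_l-o(n)}$. Lemma \ref{ident} now determines $F_l$ and $V_{l+1}$, and these determine the $E_l$.

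\emph{Part (b).} For large $c$, the set $G$ on which both $\|\cL^{(n)}_\omega\|$ and $\|\cL^{(n)}_{\sigma^{-n}\omega}\|$ are at most $e^{cn}$ for all $n$ has positive measure. It satisfies \eqref{G}. For this choice $\psi_a\leq c(a_+-a_-)=o(N)$, so we may take $\cN_\omega=\mathbb N$.

\emph{Part (c).} Condition \eqref{F} is clear. Choose $G$ so that $\|\cL^{(n)}_\omega\|\leq e^{cn}$ for all $n$ and all $\omega\in G$. Then $\|\cL_{n_-\to n}\|\leq e^{o(n)}$, and so
\begin{equation}\label{up}
\limsup_{n\to\infty}\tfrac1n\log\|\cL^{(n)}_\omega|_{V_l(\omega)}\|\leq\lambda_l
\end{equation}
along all of $\mathbb N$. A vector outside $V_l$ grows along $\cN_\omega$ at a rate $\lambda_i$ with $i<l$. This proves the formula for $V_l$.

Suppose finally that each $r_{k,n}=\rho_k(\cL^{(n)}_\omega)$ has an exponential growth rate, which must be $\mu_k$. Let $k=m_1+\cdots+m_l$ and $P=P_l(\omega)$, and choose $W\in\cG_kX_\omega$ with $g(\cL^{(n)}_\omega,W)\geq\frac12r_{k,n}$. By \eqref{up} for $V_{l+1}$, if $n$ is large then every $w\in W$ satisfies
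$$
\|\cL^{(n)}_\omega Pw\|\geq\|\cL^{(n)}_\omega w\|-\|\cL^{(n)}_\omega(1-P)w\|\geq\tfrac14r_{k,n}\|w\|.
$$
Thus $P$ is injective on $W$, so $PW=F_l(\omega)$ and $g(\cL^{(n)}_\omega,F_l(\omega))\geq r_{k,n}/(4\|P\|)$. With \eqref{chain} and \eqref{up}, this gives the forward limits in (O2) along $\mathbb N$.
\end{proof}

In the original setting of Oseledets, the criterion involves forward time only.

\begin{cor}
A measurable cocycle in $GL_d(\mathbb K)$ decomposes along $\mathbb N$ with $\mu_d>-\infty$ if and only if $\limsup_n\frac1n\log\|(\cL^{(n)}_\omega)^{\pm1}\|<\infty$ almost surely.
\end{cor}

\begin{proof}
Necessity follows from (O1), since $\rho_d(T)=\|T^{-1}\|^{-1}$. Conversely, choose $G$ on which both norms are at most $e^{cn}$ for all $n$. With $s=(-n)_-$, the operator $\cL_{-n\to0}=\cL_{s\to0}\cL_{s\to-n}^{-1}$ has norm at most $e^{cn+o(n)}$. So Theorem \ref{main}(b) applies, and $\mu_d\geq-c$.
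\end{proof}

\section{Measurability of the decomposition}

Two published results are used. First, if $Z$ is a standard Borel space and $A\subseteq\Omega\times Z$ is product measurable, then the projection of $A$ to $\Omega$ is measurable, and over it $A$ contains the graph of a measurable function \cite[III.22, III.23]{CV}. Second, a Borel measurable map from a Lebesgue space to a metric space takes its values in a separable subset, off a null set \cite{Fre}.

\begin{proof}[Proof of Theorem \ref{meas}]
\emph{Measurable growth.} For fixed $W\in\cG_kX$, the function $g(\cdot,W)$ is continuous in the strong operator topology. So $\rho_k$ is lower semicontinuous, which settles case (S).

Under (B), let $Q$ be a countable dense subset of the unit sphere of $\mathbb K^k$, and write $q\cdot y=\sum q_jy_j$. A tuple $y\in X^k$ is independent exactly when $\inf_{q\in Q}\|q\cdot y\|>0$. In that case
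$$
g(\cL^{(n)}_\omega,\spn y)=\inf_{q\in Q}\|\cL^{(n)}_\omega(q\cdot y)\|/\|q\cdot y\|.
$$
Hence $\{\rho_k(\cL^{(n)})>r\}$ is the projection of a measurable subset of $\Omega\times X^k$.

\emph{A basis of $F_l$.} Assume \eqref{F}. Fix $l$, put $k=\dim F_l$, and take $\gamma\in(\lambda_{l+1},\lambda_l)$. Use the sets $A_n$ of Lemma \ref{ident}, with $\cN^\pm=\{n:\sigma^{\pm n}\omega\in G\}$.

Under (B), consider the triples $(\omega,(y_j),(w_{j,n}))$ in $\Omega\times X^k\times(X^k)^{\mathbb N}$ such that the $y_j$ are independent and, for all large $n\in\cN^-$,
$$
\|w_{j,n}\|\leq e^{-\gamma n},\qquad\cL_{-n\to0}w_{j,n}=y_j\qquad(1\leq j\leq k).
$$
These form a measurable set. By Lemma \ref{ident}, the tuples $(y_j)$ that occur over $\omega$ are exactly the bases of $F_l(\omega)$. A measurable selection gives a measurable basis.

Under (S), let $\mathcal O\subseteq\cG_kX$ be open. The set $O\subseteq X^k$ of bases of members of $\mathcal O$ is open, and so are the sets $O_m=\{y:d(y,X^k\setminus O)>1/m\}$. By Lemma \ref{ident}, $F_l(\omega)\in\mathcal O$ if and only if, for some $m$, the product set $A_n^k$ meets $O_m$ for all large $n\in\cN^-$. The condition that $A_n^k$ meets $O_m$ says that $\cL^{(n)}_{\sigma^{-n}\omega}$ lies in a fixed strongly open set. So $F_l$ is measurable. By \cite{Fre}, almost all $F_l(\omega)$ lie in one separable closed subspace $Y$, and measurable selection in $Y^k$ gives a measurable basis.

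\emph{The projections.} In both cases, measurable functions $v:\Omega\to X$ are closed under linear combinations with measurable coefficients, and $\|\cL^{(n)}_\omega v(\omega)\|$ is measurable. Under (S) this holds because, by \cite{Fre}, $v$ is almost everywhere a limit of countably valued measurable functions.

Let $e=(e_1,\dots,e_k)$ be the measurable basis of $F_l$, let $v$ be measurable, and fix a dense sequence in $\mathbb K^k$. For $n\in\cN^+$, let $q_n(\omega)$ be the first member $q$ of this sequence with
$$
\|\cL^{(n)}_\omega(v(\omega)-q\cdot e(\omega))\|<e^{\gamma n},
$$
or zero if there is none. For large $n\in\cN^+$ the coordinates of $P_lv$ satisfy this strict inequality, so such a member exists. Then
$$
\|P_lv-q_n\cdot e\|\leq2e^{\gamma n}/g(\cL^{(n)}_\omega,F_l(\omega))\to0.
$$
Hence the coordinates of $P_lv$ are measurable, and so is $P_lv$.

Finally, with $P_0=0$, the measurable vectors $(1-P_{l-1})e_j$ span $E_l$. The first independent $m_l$-tuple among them is a measurable basis. Under (S) this basis is essentially separably valued and its span depends continuously on it, so $E_l$ is measurable.
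\end{proof}

\section{Counterexamples}

The first example is a divergent perpetuity, of the kind studied in \cite{GM}.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $(\xi_j)_{j\in\mathbb Z}$ be i.i.d.\ and symmetric, with $\PP(|\xi_0|>t)=1/(t\log t)$ for $t\geq e$, and let $\sigma$ be the shift. Put $Z_n=\xi_0+\cdots+\xi_{n-1}$ and $S_n=Z_n-n$. On Euclidean $\mathbb R^2$ take
$$
\cL=\begin{pmatrix}e^{\xi_0-1}&1\\0&1\end{pmatrix},\qquad\text{so that}\qquad\cL^{(n)}=\begin{pmatrix}e^{S_n}&B_n\\0&1\end{pmatrix},\quad B_n=\sum_{j=1}^ne^{S_n-S_j}.
$$
Since $t\PP(|\xi_0|>t)\to0$, the weak law of large numbers and L\'evy's maximal inequality show that $Z_n^*=\max_{j\leq n}|Z_j|$ satisfies $Z_n^*/n\to0$ in probability. Now $1\leq\rho_1(\cL^{(n)})\leq(n+2)e^{2Z_n^*}$ and $\rho_1(\cL^{(n)})\rho_2(\cL^{(n)})=e^{S_n}$. This gives the two limits in probability. The proportion of $n\leq N$ with $\|\cL^{(n)}\|>e^n$ therefore tends to zero in mean. By Fatou's lemma its lower limit is almost surely zero, which is the statement about upper density.

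The first coordinate axis is equivariant. By ergodicity, any other measurable equivariant line is almost surely spanned by a vector $(u(\omega),1)$. Equivariance gives $B_n=u\circ\sigma^n-e^{S_n}u$. As $e^{S_n}\to0$ in probability, the sequence $(B_n)$ is tight.

On the other hand, $\xi_0$ is not integrable, so $\limsup|Z_n|/n=\infty$ almost surely. By symmetry and the zero-one law, $\limsup S_n=\infty$. Reversing the increments shows that $B_n$ has the law of $\sum_{j=0}^{n-1}e^{S_j}$, which tends to infinity almost surely. This contradicts tightness.
\end{proof}

The second example uses the discreteness of the antidiagonal in the Sorgenfrey plane.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $\Omega=(\mathbb R/\mathbb Z)\times\{1,-1\}$ with Haar measure, and let $\sigma(t,s)=(t+\alpha,-s)$ with $\alpha$ irrational. This map is ergodic and has no periodic points. For $\eta=(t,s)$ put
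$$
I_\epsilon(\eta)=\{(t+su,s):0\leq u<\epsilon\},\qquad I(\eta)=I_{1/4}(\eta).
$$
Let $X=\ell^2(\Omega)$, with orthonormal basis $(e_\eta)_{\eta\in\Omega}$. For an arbitrary function $h:\Omega\to\{0,1\}$ define
$$
\cL_\omega e_\eta=e^{h(\eta)}\,\mathbf 1_{I(\eta)}(\omega)\,e_{\sigma\eta},
$$
so that $\|\cL_\omega\|\leq e$.

The arcs $I_\epsilon(\eta)$ generate a Sorgenfrey topology on each of the two circles. In this topology every $I(\eta)$ is open and closed. So $\omega\mapsto\cL_\omega e_\eta$ is continuous, and by boundedness $\cL$ is continuous into the strong operator topology. A Sorgenfrey open set is a countable union of half-open arcs, and hence is Borel. Thus $\cL$ is strongly measurable.

The arcs $I(\eta)$ and $\sigma^{-1}I(\sigma\eta)$ leave $\eta$ in opposite directions, so they meet only at $\eta$. Consequently, for $n\geq2$,
$$
\cL^{(n)}_\omega x=\exp\Big(\sum_{j=0}^{n-1}h(\sigma^j\omega)\Big)\langle x,e_\omega\rangle e_{\sigma^n\omega}.
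$$
Choose one point on each orbit. Along that orbit, let $h$ follow a fixed sequence of zeros and ones whose forward averages have lower limit $0$ and upper limit $1$. Then $\frac1n\log\|\cL^{(n)}_\omega\|$ diverges for every $\omega$.

If instead $h=0$, the cocycle has measurable growth and decomposes along $\mathbb N$, with $\lambda_1=0$, $\lambda_2=-\infty$ and $E_1(\omega)=\spn\{e_\omega\}$. These lines form a discrete subset of $\cG_1X$. Every subset of $\Omega$ is therefore the preimage under $E_1$ of an open set, and $E_1$ is not measurable.
\end{proof}

Simpler examples separate the parts of Theorem \ref{main}. Let $h\geq0$ be a non-integrable function of the zeroth coordinate of an i.i.d.\ process, so that $\limsup h(\sigma^n\omega)/n=\infty$ almost surely.
\begin{itemize}
\item The scalar cocycle $e^{h\circ\sigma-h}$ satisfies \eqref{F}, but its forward upper growth rate is infinite.
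\item The scalar cocycle $e^{h-h\circ\sigma}$ has forward upper growth rate $0$, but its forward limit does not exist.
\item The cocycle $\left(\begin{smallmatrix}1&e^h\\0&0\end{smallmatrix}\right)$ has $\cL^{(n)}_\omega=\cL_\omega=P_1(\omega)$. All its forward limits exist, but (O3) fails along $\mathbb N$.
\end{itemize}
The condition in (b) is also strictly weaker than integrability of some iterate. Take a tower whose height is integrable but not square integrable, and let $\ell=0_+-0_-$ for visits to its base. Then $\ell\notin L^1$, while $\ell(\sigma^n\omega)=o(|n|)$. Form the product with a shift on independent fair bits $\zeta_j\in\{0,1\}$, and put $h=\zeta_0\ell$. The cocycle $e^{h\circ\sigma-h}$ satisfies (b). However, $\log\cL^{(n)}=\ell\circ\sigma^n$ on $\{\zeta_0=0,\zeta_n=1\}$, so no iterate is forward-integrable.

\appendix
\section*{Appendix: The index of compactness}

Let $\|T\|_c$ be the infimum of the $r$ such that finitely many balls of radius $r$ cover $T\mathbb B_X$. The threshold $\nu$ remains the usual index of compactness when integrability is dropped. The covering argument is adapted from the appendix of \cite{Lee}.

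\begin{lem}
Assume \eqref{F} and either (S) or (B). Then almost surely $\frac1n\log\|\cL^{(n)}_\omega\|_c\to\nu$ along the set \eqref{N}.
\end{lem}

\begin{proof}
Let $s_M(T)$ be the supremum, over $(M+1)$-tuples in $T\mathbb B_X$, of the least distance between two entries. Then $M$ closed balls of radius $s_M(T)$ cover $T\mathbb B_X$. As $M\to\infty$, $s_M(T)$ decreases to a limit $s(T)\in[\|T\|_c,2\|T\|_c]$. The functions $s_M(\cL^{(n)})$ are measurable by the arguments used for $\rho_k$.

Since $\|\cdot\|_c$ is submultiplicative, $\log(2s(\cL^{(n)}))$ is a subadditive family, and it satisfies \eqref{ret}. Corollary \ref{induced} and the factorisations of Step 3 give a limit $\kappa$ for $\frac1n\log\|\cL^{(n)}_\omega\|_c$ along \eqref{N}. For $0\leq l<L$ the operator $\cL^{(n)}_\omega P_l(\omega)$ has finite rank, so $\kappa\leq\lambda_{l+1}$. Hence $\kappa\leq\nu$.

Inducing on $G$ divides both $\kappa$ and $\nu$ by $\PP(G)$, so for the reverse inequality we may assume that $\cL$ is forward-integrable. The set $\cL^{(jq)}_\omega\mathbb B_X$ is covered by $M^q$ balls of radius $r=\prod_{i<q}s_M(\cL^{(j)}_{\sigma^{ij}\omega})$. Comparing volumes in a $k$-dimensional subspace gives $\rho_k(\cL^{(jq)}_\omega)\leq2M^{q/k}r$. Take logarithms, divide by $q$, apply Birkhoff's theorem to $\sigma^j$, and integrate:
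$$
j\mu_k\leq\tfrac1k\log M+\int\log s_M(\cL^{(j)})\,d\PP.
$$
Let $k\to\infty$ and then $M\to\infty$. Dividing by $j$ and letting $j\to\infty$ gives $\nu\leq\kappa$, by Kingman's theorem.
\end{proof}

\end{document}
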